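\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Critical Exponents at the Onset of Line-Defect Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of line-defect turbulence in period-doubled media with spiral waves is studied analytically. Phase gradients confine the dynamics of the defect lines to the shocks between spirals, where the lines are created in pairs, diffuse and annihilate. For a general class of stochastic models of this process, with no assumption of integrability or detailed balance, we prove that the transition is continuous and obtain its asymptotically exact line density, correlations and finite-size scaling functions. If the nucleation rate vanishes with exponent $\gamma$, then $\beta=\nu=\gamma/2$ and $z=2$. The theory predicts that spiral waves halve the exponent of the line density, which accounts for the values 0.25 and 0.53 measured with and without spirals at the first transition of the R\"ossler medium.
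\end{abstract}

\maketitle

Spiral waves persist in oscillatory media whose local cycle has undergone period doubling. They are then accompanied by synchronization defect lines, on the two sides of which the loops of the local orbit are visited in a different order \cite{prl98}. Such lines are seen in the Belousov-Zhabotinsky reaction \cite{park}, and their origin and shape in periodic regimes have been analyzed in detail \cite{zhan,sand,karma}. Less is known about the turbulent regime discovered by Goryachev, Chat\'e and Kapral \cite{gck,review}. In their simulations of the R\"ossler medium, closed lines appear on the shocks between spirals, stretch toward the cores and are destroyed by reconnection. The line density grows as $(C-C_\Omega)^\beta$ when the control parameter $C$ exceeds a threshold. For the lines called $\Omega_2$ they found $\beta_2\simeq0.25$ with spirals and $\beta_2^*\simeq0.53$ without them, and for the $\Omega_1$ lines $\beta_1\simeq0.49$ and $\beta_1^*\simeq1.22$. To our knowledge, these exponents have not been derived or related to each other.

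In this Letter, we give a theory of the transition. We first obtain the law of motion of a line and use it to reduce the problem to a stochastic process on the shock. This reduction is perturbative and treats the chaotic fluctuations as noise. We then determine rigorously the critical behavior of the process, for general short-range interactions between the lines. This yields the universality class, the amplitude of the order parameter and its dependence on the system size. We also consider media without spirals and are led to the relation $\beta=\beta^*/2$.

We consider reaction-diffusion (RD) systems $\partial_t{\bf c}={\bf R}({\bf c})+D\nabla^2{\bf c}$ with a scalar $D$, and lines that separate two oscillations shifted by half of their common period. These two states are equivalent and will be labeled $s=\pm1$. Let ${\bf c}_0(\xi,t)$ describe a straight line in a medium without waves, $\xi$ being the distance along its normal ${\bf n}$. For a line with small curvature $\kappa$ and normal velocity $V$, in a slowly varying phase field $\phi$, we write ${\bf c}={\bf c}_0(\xi,t+\phi)+{\bf c}_1$. The linear equation for ${\bf c}_1$ has the source
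\[
(V+D\kappa)\,\partial_\xi{\bf c}_0+2D({\bf n}\cdot\nabla\phi)\,\partial_\xi\partial_t{\bf c}_0 ,
\]
together with terms proportional to $\partial_t{\bf c}_0$ and $\partial_t^2{\bf c}_0$. The latter are even under $\xi\to-\xi$ combined with a half-period shift. They drop out on projecting onto the adjoint translation mode $\psi$, which is odd and which we assume to be localized. To first order,
\begin{equation}
V=-D\kappa+{\bf v}\cdot{\bf n},\qquad {\bf v}=-2Dg\nabla\phi ,
\label{law}
\end{equation}
with $g=(\psi,\partial_\xi\partial_t{\bf c}_0)/(\psi,\partial_\xi{\bf c}_0)$. As for excitable fronts with equal diffusivities \cite{keener}, the coefficient of $\kappa$ does not depend on the kinetics. In the R\"ossler medium ${\bf v}$ is observed to point from the shocks to the cores.

Equation (\ref{law}) can be tested on the fingers that grow out of a straight shock, $x=0$, between two trains of plane waves. Here ${\bf v}=v_p\hat{\bf x}$ for $x>0$. Let a finger advance rigidly with velocity $v_\perp$, and let $\theta$ be the angle between ${\bf n}$ and $\hat{\bf x}$. Then $D\kappa=(v_p-v_\perp)\cos\theta$, and $\kappa=\cos\theta\,d\theta/dy$, so that $dy=D\,d\theta/(v_p-v_\perp)$. This is the translating solution of Mullins \cite{mullins}. Since $\theta$ changes by $\pi$ across a finger of width $2R$,
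\begin{equation}
v_\perp=v_p-\Delta/R,\qquad \Delta=\pi D/2 .
\label{finger}
\end{equation}
For $D=0.4$ this gives $\Delta=0.628$ with no adjustable parameter. The value fitted in Ref.~\cite{gck}, where $R$ is approximately the half-width, is $0.658$.

Since ${\bf v}$ is a gradient, ${\bf v}=\nabla\Psi$, the motion (\ref{law}) in a stationary phase field is variational. The weighted length $\int e^{-\Psi/D}d\ell$ decreases at the rate $D^{-1}\int V^2e^{-\Psi/D}d\ell$, and erratic motion has to be supplied by the fluctuations of the medium. Near a shock $\Psi\simeq v_p|x|$, so the weight is concentrated in a layer of thickness $D/v_p$. A weakly tilted line $y=h(x,t)$ that crosses the shock obeys $h_t=Dh_{xx}-\Psi'h_x+\eta$, where $\eta$ represents the fluctuations. Integration by parts gives
\[
\frac{d}{dt}\int e^{-\Psi/D}h\,dx=\int e^{-\Psi/D}\eta\,dx .
\]
Thus the position of the whole line performs a random walk driven by the noise in this layer, while deformations are carried away toward the cores. A growing domain is bounded by two such lines. When they meet they reconnect, and the remnants leave the shock.

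These properties suggest the following model. The shock is a ring of $N$ sites, possibly infinite, with variables $s_y=\pm1$. Each sign change, or kink, is the foot of a line. It carries a label $\alpha$, taken from a finite set, which records the shape of the line. The boundary condition is $s_{y+N}=\pm s_y$, according to whether the number of lines is even or odd. The evolution is a Markov process with generator $\cL_0+\Gamma\cL_1$. Both parts consist of moves of finite range and bounded rate, and are invariant under translations and under $s\to-s$. We require only the following.

(i) The moves of $\cL_0$ never increase the number of kinks.

(ii) An isolated kink jumps by $j$ and changes its label from $\alpha$ to $\alpha'$ with rates $k(j,\alpha,\alpha')$. The labels form an irreducible chain, with stationary law $\pi_\alpha$. The kink has a diffusion constant $D_s>0$ and may have a drift $U$.

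(iii) Close kinks can annihilate. For each $r$ there are $r'$ and $p>0$ such that, if two kinks lie within $r$ of a site, $\cL_0$ produces an annihilation within $r'$ of that site in unit time with probability at least $p$, whatever the rest of the configuration.

(iv) Under $\cL_1$ each site attempts a nucleation at unit rate. An attempt adds at most two kinks, and exactly two in a uniform region. Under $\cL_0$, this pair has a positive probability of separating to any given distance.

The lines may otherwise attract, repel or deform each other in any way. The rate $\Gamma$ vanishes at threshold, where we fix the other rates.

Nucleation and interactions turn out to enter the critical behavior through one length. Create a single pair in a uniform infinite medium and let it evolve under $\cL_0$. Let $w$ be the long-time limit of its mean separation, counted as zero after annihilation. We show that $0<w<\infty$. We set
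\begin{equation}
\mu=\sqrt{2\Gamma w/D_s},\qquad \lambda=\mu N/2 .
\label{mu}
\end{equation}
Our main result is that, in every translation-invariant stationary state, the number of lines per site is
\begin{equation}
n\simeq\sqrt{\frac{\Gamma w}{2D_s}}\times
\begin{cases}\tanh\lambda & \text{(even)},\\ \coth\lambda & \text{(odd)},\end{cases}
\label{main}
\end{equation}
where the ratio of the two sides tends to one as $\Gamma\to0$ and $N\to\infty$ in any manner. For $N=\infty$ we have in addition, uniformly in $r$ and $t$,
\begin{align}
K(r)\equiv\av{s_0s_r}&=e^{-\mu|r|}+o(1),\label{space}\\
\av{s_0(0)s_0(t)}&={\rm erfc}\sqrt{2\Gamma wt}+o(1),\label{time}
\end{align}
the second formula being for $U=0$.

These functional forms are those of Glauber's Ising chain at low temperature \cite{glauber}. The law $n\propto\Gamma^{1/2}$ is also known for thermal kinks \cite{hl}, and it has been derived exactly for structureless particles that move independently and annihilate on contact \cite{habib,garrod}. In particular, Habib {\it et al.} \cite{habib} found the prefactor of Eq.~(\ref{main}), with $w$ equal to the initial separation. Those exact solutions rest on a closed equation for $K$, which is lost when the particles interact or have internal states. What is new here is that the equation is recovered at the transition for the whole class (i)--(iv), with a renormalized $w$. The proof has three steps. We remove the line shapes by a change of variables, using the idea of a corrector from the theory of non-gradient lattice gases \cite{kl}. We then show that almost all close pairs are newly born twins, and finally solve for $K$.

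Consider first a single kink on the bond $(Y,Y+1)$, with $s=+1$ on its left, and put $z=Y-y$. Since the label chain is irreducible, there are numbers $\chi_\alpha$ such that the corrected jump $\delta=j+\chi_{\alpha'}-\chi_\alpha$ satisfies $\sum_{j,\alpha'}k\,\delta=U$ for every $\alpha$. With $\sigma_\alpha=\sum_{j,\alpha'}k\,\delta^2$, the diffusion constant is given by $2D_s=\sum_\alpha\pi_\alpha\sigma_\alpha$. For the same reason there are numbers $f_\alpha$ with $\sum_{j,\alpha'}k\,(f_{\alpha'}-f_\alpha)=\sigma_\alpha-2D_s$. We define $m_y=s_y+u(z,\alpha)$, where $u$ is supported on $z=0,1$ and has the moments
\[
\sum_zu=2\chi_\alpha,\qquad \sum_zzu=f_\alpha-\chi_\alpha^2-\chi_\alpha .
\]
In one jump, $\sum_zm$ changes by $2\delta$. The change of $\sum_zzm$ is $-j(j+1)-2j\chi_{\alpha'}$ plus that of $\sum_zzu$, which adds up to $-\delta^2-(2\chi_\alpha+1)\delta+f_{\alpha'}-f_\alpha$. The centered difference $\partial m_y=(m_{y+1}-m_{y-1})/2$ has the moments $\sum_z\partial m=-2$ and $\sum_zz\,\partial m=2\chi_\alpha+1$. Hence the finitely supported function $H=\cL_0m+U\partial m$ satisfies
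\[
\sum_zH=0,\qquad \sum_zzH=-2D_s
\]
for each $\alpha$. Summing twice, we find $H=D_s\nabla^2\tilde m$, where $\nabla^2$ is now the lattice Laplacian and $\tilde m_y$ equals $s_y$ except near the kink.

For a general configuration we define $m_y$ and $\tilde m_y$ by adding to $s_y$ the corrections due to all kinks, with the sign reversed for kinks that have $s=-1$ on their left. This gives the identity
\begin{equation}
\cL_0m_y=-U\partial m_y+D_s\nabla^2\tilde m_y+b_y .
\label{id}
\end{equation}
The remainder $b_y$ is bounded, local and odd in $s$. It vanishes unless two kinks lie within a fixed distance of $y$. Let $a_y$ be the rate at which the moves of $\cL_0$ attached to site $y$ remove pairs of kinks. By (iii), in every configuration,
\begin{equation}
|b_y|\le{\rm const}\sum_{|y'-y|\le r'}\int_0^1e^{t\cL_0}a_{y'}\,dt .
\label{bound}
\end{equation}
A bound of the same form holds for the indicator of two kinks within any fixed distance of $y$.

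We can now evaluate $w$. Let $E_t$ denote the average at time $t$ for a single pair born in the $+$ state, and let $\tau$ be its lifetime. Outside the interaction range, the difference of the corrected positions $Y+\chi_\alpha$ is a martingale with bounded jumps and diverging quadratic variation. The kinks therefore always return to this range, and by (iii) $\tau$ is finite with probability one. Let $W(t)=\frac12\sum_yE_t(1-m_y)$. It differs from the mean separation by at most ${\rm const}\times P(\tau>t)$. Summing Eq.~(\ref{id}) over $y$ gives
\begin{equation}
w=W(0)-\frac B2,\qquad B=\int_0^\infty\sum_yE_t\,b_y\,dt .
\label{w}
\end{equation}
A pair annihilates only once, so Eq.~(\ref{bound}) shows that the integral converges absolutely, with a bound independent of the initial state of the pair. Thus $w$ is finite. Moreover, a pair that has reached a separation $r$ keeps a mean separation of at least $r-{\rm const}$ at all later times. By (iv), $w>0$.

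We turn to the statistics of close pairs. For any local function $F$, stationarity gives $\frac{d}{dt}\av{e^{t\cL_0}F}=-\Gamma\av{\cL_1e^{t\cL_0}F}$, and so
\begin{equation}
\av F=\av{e^{T\cL_0}F}+\Gamma\int_0^T\av{\cL_1e^{t\cL_0}F}\,dt .
\label{duh}
\end{equation}
At fixed $T$ the integrand is bounded. Up to an arbitrarily small error, it involves only a bounded neighborhood of the support of $F$ \cite{note}. Annihilation balances creation, so $\av{a_0}\le\Gamma$. Equations (\ref{duh}) and (\ref{bound}) then show that the probability of finding two kinks in a fixed window is $O(\Gamma)$. A window of $r$ bonds thus contains on average $nr\le1+O(\Gamma)$ kinks. Since $r$ is arbitrary, $n\to0$.

Any fixed neighborhood is therefore uniform with probability tending to one, and the nucleations in Eq.~(\ref{duh}) produce isolated pairs. For $F=a_0$ the integral tends to $P(\tau\le T)$. Using $\av{a_0}\le\Gamma$ once more, we get $\av{e^{T\cL_0}a_0}\le\Gamma[P(\tau>T)+o(1)]$. By Eq.~(\ref{bound}),
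\begin{equation}
\av{e^{T\cL_0}|b_0|}\le{\rm const}\times\Gamma\,[P(\tau>T)+o(1)] .
\label{old}
\end{equation}
This is the key estimate. Young twins already account for nearly all the annihilations that the balance allows, so all other encounters must be rare in comparison.

Now take $F=b_0m_r$ in Eq.~(\ref{duh}). The first term is controlled by Eq.~(\ref{old}). In the second term, for large $|r|$, a nucleation near $r$ leaves $b_0=0$. Nucleations near the origin leave $m_r=s_r$ and together contribute $s_0s_r\sum_yE_tb_y$. Letting $\Gamma\to0$, then $|r|\to\infty$, and then $T\to\infty$, we obtain $\av{b_0m_r}=\Gamma[BK(r)+\epsilon(r)]$. Here and below, $\epsilon$ stands for a uniformly bounded function with
\[
\lim_{r_0\to\infty}\ \limsup_{\Gamma\to0,\,N\to\infty}\ \sup_{r_0<|r|\le N/2}|\epsilon(r)|=0 .
\]
In a uniform region $\cL_1m_0=-2W(0)s_0$. With Eq.~(\ref{w}), this gives
\begin{equation}
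\av{(b_0+\Gamma\cL_1m_0)\,m_r}=\Gamma\,[-2wK(r)+\epsilon(r)] .
\label{close}
\end{equation}

It remains to impose that $\av{m_0m_r}$ is stationary. The two drift terms from Eq.~(\ref{id}) cancel by translation invariance. With $J(r)=\frac12\av{\tilde m_0m_r+m_0\tilde m_r}=K(r)+O(n)$, Eq.~(\ref{close}) and its counterpart with the two sites exchanged give
\begin{equation}
(-\nabla^2+\mu^2)J(r)=\frac{q(r)+\Gamma\epsilon(r)}{2D_s} .
\label{helm}
\end{equation}
The source $q(r)$ is the mean of the product of the changes of $m_0$ and $m_r$, summed over all moves and weighted by their rates. It has finite range and is $O(n+\Gamma)$. A jump of an isolated kink changes $\sum_ym_y$ by $\pm2\delta$, while close pairs and nucleations have weight $O(\Gamma)$. Hence $\sum_rq=4\sum_\alpha n_\alpha\sigma_\alpha+O(\Gamma)$, where $n_\alpha$ is the density of kinks with label $\alpha$. These densities satisfy the stationary equations of the label chain up to $O(\Gamma)$, so $n_\alpha=n\pi_\alpha+O(\Gamma)$ and
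\begin{equation}
\sum_rq(r)=8D_sn+O(\Gamma).
\label{q}
\end{equation}

In the even case, the Green function of Eq.~(\ref{helm}) is
\[
G(r)=\frac{\cosh[\bar\mu(N/2-|r|)]}{2\sinh\bar\mu\,\sinh(\bar\mu N/2)},\qquad 2\sinh\frac{\bar\mu}2=\mu .
\]
In the odd case, $\cosh$ and $\sinh$ are exchanged in the two factors that contain $N$. In both cases $|G(r+1)-G(r)|\le\frac12$, $\sum_r|G|\le\mu^{-2}$ and $\Gamma\max|G|=O(\Gamma^{1/2}+N^{-1})$. The convolution of $G$ with $\Gamma\epsilon$ is thus at most ${\rm const}\times r_0\Gamma\max|G|+(D_s/2w)\sup_{|r|>r_0}|\epsilon|$, which is $o(1)$. The convolution with $q$ is $G(r)\sum q+O(n+\Gamma)$. Using Eq.~(\ref{q}), we find
\begin{equation}
K(r)=4nG(r)+o(1)
\label{sol}
\end{equation}
uniformly in $r$. Since $K(0)=1$, we have $n\simeq1/4G(0)$. This proves Eq.~(\ref{main}), and Eq.~(\ref{space}) follows from Eq.~(\ref{sol}).

For the time dependence, take $N=\infty$ and $U=0$, and let $\Phi(y,t)=\av{m_0(0)m_y(t)}$. For $t\ge T$, Eq.~(\ref{duh}) remains valid when its three averages are weighted by $m_0(0)$ and taken at times $t$, $t-T$ and $t-t'$, where $t'$ is the integration variable. The weight is bounded, so Eq.~(\ref{old}) still applies. Also, $s_y$ changes during a time $T$ with probability $o(1)$. The argument that led to Eq.~(\ref{close}) then gives
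\[
\partial_t\Phi=D_s\nabla^2[\Phi+O(n)]-2\Gamma w\Phi+\Gamma\epsilon' ,
\]
where $\epsilon'$ is bounded, and is arbitrarily small for $t\ge T$ if $T$ is large and $\Gamma$ is then taken small. The Laplacian of the lattice heat kernel has $\ell^1$ norm $O(1/(1+t))$. The error terms therefore change $\Phi$ by $O(n\ln\Gamma^{-1})+O(\Gamma T)+O(\sup_{t\ge T}|\epsilon'|)$, which is $o(1)$. We are left with $e^{-2\Gamma wt}$ times the diffusive evolution of $e^{-\mu|y|}$. At $y=0$ the latter is $e^{D_s\mu^2t}\,{\rm erfc}(\mu\sqrt{D_st})+o(1)$, which proves Eq.~(\ref{time}).

As an example, let kinks hop to each empty neighboring bond at rate $D_s$, let adjacent kinks annihilate at rate $k_a$, and let a nucleation reverse $l$ sites. The function equal to $r-1+2D_s/k_a$ for a pair of separation $r$, and to zero after annihilation, is a martingale. Thus $w=l-1+2D_s/k_a$, and on an infinite shock
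\[
n^2\simeq\frac{\Gamma}{k_a}+\frac{\Gamma(l-1)}{2D_s} .
\]
This reduces to the detailed-balance result for $l=1$ and to that of Ref.~\cite{habib} for $k_a=2D_s$.

We now draw the consequences for line-defect turbulence. In a strip of fixed width around the shock, each label corresponds to a line of definite length. Detached remnants, of bounded length and lifetime, add only $O(\Gamma)$ per site. Since $\Gamma/n\to0$, the total line length is asymptotically proportional to $n$. If $\Gamma\sim(C-C_\Omega)^\gamma$, Eqs.~(\ref{main})--(\ref{time}) give for the exponents of the line density, the correlation length and the dynamics
\begin{equation}
\beta=\nu=\gamma/2,\qquad z=2 .
\label{exp}
\end{equation}
Equation (\ref{time}) describes the loss of temporal order. For any small $\Gamma>0$, a point on the shock forgets on which loop it started after a time of order $1/\Gamma w$.

In a medium without spirals ${\bf v}=0$, and by Eq.~(\ref{law}) every closed line loses area at the rate $2\pi D$. A circular bubble of radius $R_0$ contributes the finite amount $2\pi R_0^3/3D$ to the time integral of the line length. To first order in the nucleation rate the density is then linear in this rate, so that $\beta^*=\gamma$. This is a dilute-gas estimate, not a theorem, although it is exact for the two-dimensional Glauber model at low temperature \cite{onsager}. On a shock the corresponding coefficient, $n/\Gamma\simeq wN/2D_s$ for small $\lambda$ in the even case, diverges with the size, and this is why the exponent changes. The local dynamics on the shocks is close to that of the spiral-free medium, and the two thresholds coincide \cite{gck}. It is then natural to assume that $\gamma$ is the same in both, which gives
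\begin{equation}
\beta=\beta^*/2 .
\label{half}
\end{equation}

For the $\Omega_2$ lines, the measured $\beta_2^*=0.53$ gives $\beta_2=0.265$, against the measured $0.25$. The value of $\gamma$ is not determined by our theory. If nucleation is triggered by a local band-merging crisis of a quadratic return map, one expects $\gamma=1/2$ \cite{crisis}, and hence $\beta^*=1/2$ and $\beta=1/4$.

The agreement is poorer for the $\Omega_1$ lines, where Eq.~(\ref{half}) gives $0.61$ against $0.49$, though the spiral-free exponents were reported to be hard to estimate. Equation (\ref{main}) also shows that fitted exponents should be less reliable for these lines. A one-armed spiral is surrounded by an odd number of them, and the number in excess of the permanent line is $\lambda\coth\lambda-1$. Its apparent exponent crosses over from $\gamma$ to $\gamma/2$ much more slowly than that of $\lambda\tanh\lambda$. At $\lambda=3$ the two are $0.73\gamma$ and $0.51\gamma$. Different fitted exponents therefore need not signal different universality classes.

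Some limitations should be stressed. We have not proved that a deterministic RD system reduces to a process obeying (i)--(iv), and we have carried out no new simulations. In small polygonal cells the drift varies along the shocks, and the permanent $\Omega_1$ line absorbs $\Omega_2$ lines. Neither effect is included. The theory also makes the total line length proportional to the area $S$ at large $\lambda$, whereas Ref.~\cite{gck} found that the length divided by $\sqrt S$ depends only weakly on the cell size. We do not explain this observation, and those simulations may not be in the asymptotic regime.

Finally, the theory can be tested without locating the threshold or measuring $\Gamma$. On a long straight shock between two symmetric wave trains, Eqs.~(\ref{main})--(\ref{time}) give the spatial correlation $e^{-2n|r|}$ and the autocorrelation ${\rm erfc}(2n\sqrt{D_st})$ in terms of the line density and the diffusion constant of one line. The model refers to no particular kinetics, so the same test can be made in any chemical or cardiac medium in which waves sweep defect lines away from the place where they are born.

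\end{document}
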